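\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title[Unirationality of moduli spaces of curves]
{Separable unirationality of moduli spaces of curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
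\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}

\begin{document}

\begin{abstract}
We prove that the moduli space of curves of genus $g\leq 14$ is separably unirational over every field. As a main ingredient, we show that the ideal of a general curve of degree $14$ and genus $8$ in $\P^6$ is generated by quadrics in every characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

It is a classical problem to decide for which $g$ a general curve of genus $g$ can be written down with free parameters, that is, for which $g$ the moduli space $M_g$ is unirational. Over the complex numbers, Severi did this for $g\leq 10$ \cite{Sev15}; see also \cite{AS79}. Sernesi added $g=12$ \cite{Ser81}, Chang and Ran added $g=11,13$ \cite{CR84} (cf.\ \cite{ACM17}), and Verra added $g=14$ \cite{Ver05}. Bruno and Verra proved that $M_{15}$ is rationally connected \cite{BV05}, whereas $M_g$ is of general type for $g\geq 24$ \cite{HM82}, \cite{EH87}.

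A parametrisation in characteristic zero can be reduced modulo almost all primes, but it may cease to be dominant at the others. Schreyer gave computer-aided proofs of these unirationality results by means of random examples over a finite field \cite{Sch13}. Such a computation settles the chosen characteristic and all but finitely many others, without identifying the exceptions. To our knowledge, it has remained open whether the theorems of Sernesi, Chang--Ran and Verra hold in every characteristic. We prove that they do, and that the parametrisations can be chosen to be separable and defined over the prime field.

\begin{dfn}
Let $k$ be a field. A smooth geometrically irreducible algebraic stack $\cX$ over $k$ is {\em separably unirational} if there exists a smooth $k$-morphism to $\cX$ from a nonempty open subset of an affine space $\A^N_k$.
\end{dfn}

\begin{thm}[Proposition \ref{p low genus}, Theorem \ref{t 9 11 12}, Theorem \ref{t 14}, Theorem \ref{t 13}]\label{intro main}
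Let $k$ be an arbitrary field and let $2\leq g\leq 14$. Then the moduli stack $\cM_g$ of smooth curves of genus $g$ is separably unirational over $k$.
\end{thm}

In particular, the coarse moduli space $M_g$ is unirational over $\mathbb F_p$ for every prime $p$, and the curves defined over any given infinite field are Zariski dense in $M_g$. The substance of Theorem \ref{intro main} lies in the range $11\leq g\leq 14$. For $g\leq 10$, we only check that constructions of a classical type work in every characteristic. We make no claim for $g\geq 15$.

The cases $g=12,13,14$ depend on the following result, which is due to Verra \cite{Ver05} in characteristic zero.

\begin{thm}[Theorem \ref{t quadrics}]\label{intro quadrics}
Over an algebraically closed field of arbitrary characteristic, let $D\subset\P^6$ be a general nonspecial curve of degree $14$ and genus $8$. Then the homogeneous ideal of $D$ is generated by seven quadrics, which have no linear syzygy.
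\end{thm}

\subsection{Proof of Theorem \ref{intro main}}

We follow Verra's strategy of linking a curve $C$ of genus $g$ to a curve $D$ of smaller genus by a complete intersection. We use the links below, of which the last three are taken from \cite{Ver05}.
\[
\begin{array}{c|c|c|c}
(\deg C,\,g(C)) & (\deg D,\,g(D)) & \text{ambient space} & \text{hypersurfaces}\\ \hline
(10,9) & (6,1) & \P^3 & \text{two quartics}\\
(14,11) & (13,9) & \P^4 & \text{three cubics}\\
(17,12) & (15,9) & \P^6 & \text{five quadrics}\\
(18,14) & (14,8) & \P^6 & \text{five quadrics}
\end{array}
\]
In each case, three things have to be verified in the given characteristic.
\begin{enumerate}
\item[(i)] The Hilbert scheme of the curves $D$ is separably unirational.
\item[(ii)] There is a link for which $C$ is a reduced local complete intersection with the expected cohomology.
\item[(iii)] The Petri map of $C$ is injective.
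\end{enumerate}
For (i), we parametrise pointed curves of genus $1$, $8$ and $9$ directly, in the manner of \cite{BV05}, \cite{BCF09}. Mukai's models, used in \cite{Ver05}, are then unnecessary. For (ii), Bertini's smoothness theorem is not available. In the first three rows we use unions of lines instead (cf.\ \cite{HH85}, \cite{BE91}), and in the last row a local computation. In the last two rows, (iii) follows from Theorem \ref{intro quadrics}.

As in \cite{Ver05}, genus $13$ is reached through one-nodal curves of arithmetic genus $14$. We obtain them from the last row by forcing the node of $C$ to lie on $D$. For a general point $p\in D$, the quadrics containing $D$ and singular at $p$ define a smooth intersection $X\subset\P^5$ of two quadrics. A general point of $X$ gives a four-dimensional family of links for which $C$ has a node at $p$. The resulting parameter space is separably unirational, but it fills only a divisor in the space of one-nodal curves. We show that this divisor is transverse to the fibres of the normalisation map to $\cM_{13}$. Transversality amounts to the nonvanishing of one coefficient, which we deduce from $\Pic X=\Z\,\MO_X(1)$.

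\subsection{Proof of Theorem \ref{intro quadrics}}

The first candidate is a rational normal sextic together with eight secant lines. Its linear syzygies embed into the kernel of the wedge product
\[
U\otimes\la\omega_1,\omega_2\ra\to\wedge^3U,
\]
where $\dim U=5$ and $\la\omega_1,\omega_2\ra$ is a general pencil in $\wedge^2U$. This kernel is one-dimensional, so one possible syzygy remains. We therefore slide an end of the eighth line along the first secant line, and show that the remaining syzygy is obstructed to first order. The argument involves no constant that could vanish modulo a prime.

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item We fix a field $k$. Points, examples and general elements are taken over its algebraic closure. The open subsets of parameter spaces that we consider are defined over $k$, and the examples serve only to show that they are nonempty.
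\item A {\em curve} is a connected reduced projective scheme of pure dimension one which is a local complete intersection. Its {\em genus} is the arithmetic genus.
\item $\fM_{g,n}$ denotes the stack of curves of genus $g$ with $n$ distinct ordered smooth points, and $\fM_g:=\fM_{g,0}$. It is smooth, and the stack $\cM_{g,n}$ of smooth curves is a dense open substack \cite[Moduli of Curves]{SP}.
\item $\cH(d,\gamma,r)$ denotes the open subscheme of the Hilbert scheme parametrising curves $D\subset\P^r$ of degree $d$ and genus $\gamma$ with $H^1(\MO_D(1))=0$.
\item For a closed subscheme $Z\subset\P^r$, we set $I_Z(m):=H^0(\cI_Z(m))$ and $S_1:=H^0(\MO_{\P^r}(1))$. A {\em linear syzygy} of $I_Z(m)$ is an element of the kernel of $S_1\otimes I_Z(m)\to I_Z(m+1)$.
\item The polar form of a quadratic form $q$ is $B_q(u,v):=q(u+v)-q(u)-q(v)$.
\end{enumerate}

\begin{rem}\label{r permanence}
Separable unirationality passes to nonempty open substacks, to vector bundles and their Grassmann bundles, and to the target of a morphism of smooth geometrically irreducible stacks which is smooth at one point. It also passes to the source of a dominant morphism of smooth varieties whose target and generic fibre are separably unirational. We use these facts freely.
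\end{rem}

\subsection{Deformations and cohomology of curves}

For a curve $C\subset\P^r$, its {\em Petri map} is the multiplication map
\[
\mu_C:S_1\otimes H^0(\omega_C(-1))\to H^0(\omega_C).
\]

\begin{lem}\label{l smooth}
Let $f:C\to P$ be a morphism from a curve of genus $g$ to a smooth projective variety. If $H^1(f^*T_P)=0$, then the forgetful morphism from the stack of such morphisms to $\fM_g$ is smooth at $f$. For an embedding $C\subset\P^r$, this vanishing holds if and only if $\mu_C$ is injective.
\end{lem}

\begin{proof}
The obstruction to extending $f$ over a given infinitesimal deformation of $C$ lies in $H^1(f^*T_P)$. By the Euler sequence and Serre duality, $H^1(T_{\P^r}|_C)$ is dual to the kernel of $\mu_C$.
\end{proof}

\begin{lem}\label{l ordering}
Let $C=C_1\cup\cdots\cup C_m$ be a nodal curve with $C_i\simeq\P^1$, and let $b_i$ be the number of points of $C_i\cap(C_1\cup\cdots\cup C_{i-1})$. If a line bundle $L$ has degree $d_i$ on $C_i$, then
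\[
h^0(L)\leq\sum_i\max\{0,d_i+1-b_i\},\qquad h^1(L)\leq\sum_i\max\{0,b_i-d_i-1\}.
\]
\end{lem}

\begin{proof}
The sheaf $L$ has a filtration with graded pieces $\MO_{\P^1}(d_i-b_i)$.
\end{proof}

\begin{lem}\label{l Hilb}
Assume that $\gamma\geq1$ and that $\cH:=\cH(d,\gamma,r)$ is nonempty. Then the following hold.
\begin{enumerate}
\item $\cH$ is smooth and geometrically irreducible, and its general member is smooth.
\item Let $d=m(2\gamma-2)+\epsilon_1+\cdots+\epsilon_n$, where $m\in\Z$, $n\geq\gamma$ and $\epsilon_i=\pm1$. If $\cM_{\gamma,n}$ is separably unirational, then so is $\cH$. If $\cM_{\gamma,n+1}$ is separably unirational, then so is the variety of pairs $(D,p)$ with $D\in\cH$ smooth and $p\in D$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{l smooth}, $\cH\to\fM_\gamma$ is smooth. Let $\mathcal P$ be the stack of pairs $(D,L)$, where $D$ is smooth of genus $\gamma$ and $L$ is a line bundle of degree $d$ with $H^1(L)=0$. The smooth members of $\cH$ form an open substack of the vector bundle over $\mathcal P$ with fibre $H^0(L)^{\oplus(r+1)}$. Thus (1) holds.

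Consider the rational map from $\cM_{\gamma,n}$ to $\mathcal P$ given by $L:=\omega_D^{\otimes m}(\sum\epsilon_ip_i)$. For fixed $D$, its differential is, up to signs, dual to the evaluation map $H^0(\omega_D)\to\bigoplus_i\omega_D|_{p_i}$. This evaluation map is injective at general points because $n\geq\gamma$. Hence the rational map is generically smooth, and it remains so after adding one more marked point to both sides. Thus (2) holds.
\end{proof}

\subsection{Links}

\begin{nota}\label{n link}
Let $(r,a)$ be one of $(3,4)$, $(4,3)$, $(6,2)$, and set $s:=(r-1)a-r-1$. Then $s=4,4,3$ and $s-a=0,1,1$, respectively. Let $D\subset\P^r$ be a curve and let $V\subset I_D(a)$ be a subspace of dimension $r-1$ whose zero scheme $Z$ is one-dimensional. The {\em residual scheme} $C$ is defined by $\cI_C:=(\cI_Z:\cI_D)$. By \cite{PS74}, $C$ is Cohen--Macaulay, $D$ is residual to $C$, and for every $m$ we have
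\begin{equation}\label{e link}
\begin{gathered}
\cI_D/\cI_Z\simeq\omega_C(-s),\qquad H^0(\omega_C(m-s))\simeq I_D(m)/I_Z(m),\\
h^1(\cI_D(m))=h^1(\cI_C(s-m)).
\end{gathered}
\end{equation}
The same formulas hold with $C$ and $D$ interchanged. Moreover, $\deg C+\deg D=a^{r-1}$ and $2(g(C)-g(D))=s(\deg C-\deg D)$.

We call $(D,V)$ {\em admissible} if $Z$ is reduced, $C$ is a curve, and
\[
H^i(\cI_D(s-a))=H^i(\cI_C(s-a))=0\qquad(i=0,1).
\]
For $r=3$, this vanishing is automatic for curves. For $r=4,6$, it says that $S_1$ maps isomorphically onto $H^0(\MO_D(1))$ and onto $H^0(\MO_C(1))$.
\end{nota}

\begin{prop}\label{p link}
We use Notation \ref{n link}. Set $\cH:=\cH(d,\gamma,r)$ and let $\cG$ be the set of admissible pairs $(D,V)$ with $D\in\cH$. Let $g$ be the genus of their residual curves. Then the following hold.
\begin{enumerate}
\item $\cG$ is an open subscheme of a Grassmann bundle over an open subscheme of $\cH$.
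\item The morphism $\cG\to\fM_g$, $(D,V)\mapsto C$, is smooth wherever $\mu_C$ is injective.
\item Assume that $\cH$ is separably unirational and that $\mu_C$ is injective for some $(D,V)\in\cG$. Then $\cM_{g,n}$ is separably unirational for $0\leq n\leq\dim I_D(a)-r+1$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{e link}), an admissible pair satisfies $H^{>0}(\cI_D(a))=H^{>0}(\cI_C(a))=0$. Therefore, the spaces $I_D(a)$ and $I_C(a)$ form vector bundles, compatible with base change, near $D$ and $C$ in the respective Hilbert schemes. Residual schemes of flat families are flat and commute with base change, since $\mathcal Ext^{>0}_{\MO_Z}(\MO_D,\MO_Z)=0$ on each fibre (cf.\ \cite{Kle89}). Hence admissibility is an open condition, which gives (1).

The map $(D,V)\mapsto(C,V)$ is an open immersion into the Grassmann bundle of the spaces $I_C(a)$, because the same construction provides its inverse. Thus $\cG$ is smooth over the Hilbert scheme containing $C$, and (2) follows from Lemma \ref{l smooth}.

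Let us show (3). The space of tuples $(D,V,p_1,\ldots,p_n)$, where the $p_i$ are distinct smooth points of $C\setminus D$, is smooth over $\fM_{g,n}$ wherever $\mu_C$ is injective. As $I_D(a)/V$ injects into $H^0(\MO_C(a))$, we can choose the $p_i$ so that they impose independent conditions on $I_D(a)$. Near such a tuple, our space is an open subset of a Grassmann bundle over an open subset of $\cH\times(\P^r)^n$, and so it is separably unirational.
\end{proof}

\section{Curves on $\P^1\times\P^1$}

\begin{prop}\label{p low genus}
The stack $\cM_{g,n}$ is separably unirational in the following cases.
\begin{enumerate}
\item $1\leq g\leq4$ and $n\leq3g+3$.
\item $5\leq g\leq8$ and $n\leq3g-13$.
\item $g=10$ and $n\leq3$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $P:=\P^1\times\P^1$, and set $m:=3,5,6$ in the respective cases. Let $C_0\subset P$ be the union of $m$ lines $a_0,\ldots,a_{m-1}$ of one ruling and $m$ lines $b_0,\ldots,b_{m-1}$ of the other. Let $f:C\to C_0$ be the normalisation along a set $\Delta$ of $\delta:=(m-1)^2-g$ nodes, chosen so that $C$ is connected. Then $C$ has genus $g$. Set $L:=f^*\MO_P(m,m)\otimes\MO_C(-2f^{-1}(\Delta))$.

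\setcounter{step}{0}
\begin{step}\label{s1 low}
It is enough to choose $\Delta$ so that $H^1(f^*T_P)=H^1(L)=0$.
\end{step}

\begin{proof}[Proof of Step \ref{s1 low}]
The exact sequence $0\to\MO_P\to\cI_\Delta^2(m,m)\to f_*L\to0$ gives $H^1(\cI_\Delta^2(m,m))=0$. Hence, over a neighbourhood of $\Delta$ in $P^\delta$, the members of $|\MO_P(m,m)|$ singular at the given $\delta$ points form a projective bundle of relative dimension $N:=(m+1)^2-1-3\delta$. This number is $3g+3$, $3g-13$ and $3$ in the respective cases.

Near $C_0$, normalising the marked nodes identifies this bundle \'etale locally with the space of deformations of $(C,f)$. Indeed, two transverse branches continue to meet under any deformation of $f$. By Lemma \ref{l smooth}, the bundle is smooth over $\fM_g$ at $C_0$. For $n\leq N$, we can choose $n$ smooth points of $C_0$ imposing independent conditions on $H^0(\cI_\Delta^2(m,m))$. As in the proof of Proposition \ref{p link}(3), an open subset of a projective bundle over an open subset of $P^{\delta+n}$ is then smooth over $\fM_{g,n}$.
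\end{proof}

\begin{step}\label{s2 low}
Such a set $\Delta$ exists.
\end{step}

\begin{proof}[Proof of Step \ref{s2 low}]
We specify the dual graph of $C$. The symbol $ij$ stands for the edges $a_ib_j$ and $a_jb_i$, which coincide if $i=j$.
\begin{itemize}
\item For $m=3$, take $01,02,12$, together with $g-1$ of $00,11,22$.
\item For $m=5$, take $01,02,03,04,12,13,14$, together with $g-5$ of $22,33,44$.
\item For $m=6$, take $01,02,03,04,05,12,13,14,25,35,44$.
\end{itemize}
By Lemma \ref{l ordering}, read in reverse order, a line bundle has no $H^1$ if we can delete all the vertices one by one, where a vertex on which the bundle has degree $e$ may be deleted when at most $e+1$ of its neighbours remain.

We have $T_P=\MO_P(2,0)\oplus\MO_P(0,2)$. By the symmetry of the graphs, it suffices to treat the summand which has degree $2$ on each $a_i$ and degree $0$ on each $b_i$. We delete
\[
\begin{array}{ll}
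a_0,a_1,a_2&\text{if }m=3,\\
a_2,a_3,a_4,b_0,b_1,a_0,a_1&\text{if }m=5,\\
a_2,a_3,a_4,a_5,b_0,b_1,b_5,a_0,a_1&\text{if }m=6,
\end{array}
\]
after which only isolated vertices remain. Thus $H^1(f^*T_P)=0$.

On a vertex of valence $\nu$ in the original graph, $L$ has degree $2\nu-m$. If $m=3$, then any order works. If $m=5$ or $6$, then we first delete $a_0,b_0,a_1,b_1$. What remains is a forest. The degree of $L$ is at least $-1$ on its isolated vertices and at least $0$ on the others, so it can be deleted leaf by leaf. Thus $H^1(L)=0$.
\end{proof}
Step \ref{s1 low} and Step \ref{s2 low} prove the proposition.
\end{proof}

\begin{cor}\label{c Hilb}
The schemes $\cH(6,1,3)$ and $\cH(14,8,6)$ are separably unirational. So is the variety of pairs $(D,p)$ with $D\in\cH(14,8,6)$ smooth and $p\in D$.
\end{cor}

\begin{proof}
Apply Lemma \ref{l Hilb} to $\cM_{1,6}$, $\cM_{8,8}$ and $\cM_{8,9}$.
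\end{proof}

\section{Curves of degree $14$ and genus $8$}

Throughout this section, $k$ is algebraically closed.

\subsection{Quadrics containing a rational normal curve}\label{ss RNC}

Let $R_r\subset\P^r$ be the rational normal curve parametrised by $\nu(t):=(1,t,\ldots,t^r)$. The quadrics $X_iX_{j+1}-X_{i+1}X_j$ with $0\leq i<j<r$ form a basis of $I_{R_r}(2)$, and their polar forms take the values $(y-x)(x^iy^j-x^jy^i)$ at $(\nu(x),\nu(y))$. Hence we can write
\[
B_Q(\nu(x),\nu(y))=(x-y)^2b_Q(x,y),
\]
and $Q\mapsto b_Q$ is an isomorphism from $I_{R_r}(2)$ to the space of symmetric polynomials of degree at most $r-2$ in each variable. We regard these polynomials as forms of degree $r-2$ on $\P^2=\Sym^2\P^1$. For $x\neq y$, the quadric $Q$ contains the secant line corresponding to $z=\{x,y\}$ if and only if $b_Q(z)=0$.

Now let $r=6$, and let $\sigma=\sum\ell_i\otimes Q_i$ be a linear syzygy of $I_{R_6}(2)$. Evaluate the identity $\sum\ell_iQ_i=0$ at $\alpha\nu(t)+\beta\nu(x)+\gamma\nu(y)$. The coefficients of $\beta^2\gamma$ and $\beta\gamma^2$ show that
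\[
\sum\ell_i(\nu(t))\,b_{Q_i}(x,y)=(t-x)(t-y)F_\sigma(t;x,y)
\]
for a polynomial $F_\sigma$ of degree at most $4$ in $t$ whose coefficients are cubics on $\P^2$. The map $\sigma\mapsto F_\sigma$ is injective. The coefficient of $\alpha\beta\gamma$ gives
\[
(x-y)F_\sigma(t;x,y)+(y-t)F_\sigma(x;y,t)+(t-x)F_\sigma(y;t,x)=0.\tag{$\star$}
\]

Let $U$ be the space of polynomials in one variable of degree at most $4$, which we also view as binary quartics. We identify a cubic $c(x,y)$ on $\P^2$ with the element $(x-y)c(x,y)$ of $\wedge^2U$. Then $F_\sigma\in U\otimes\wedge^2U$, and $(\star)$ says that $F_\sigma$ lies in the kernel of the wedge product $U\otimes\wedge^2U\to\wedge^3U$.

Elements of $\wedge^iU$ are alternating forms on $U^\vee$. For $x\neq y$, a cubic vanishes at $\{x,y\}$ if and only if the corresponding form vanishes on the span of the evaluations $\mathrm{ev}_x,\mathrm{ev}_y\in U^\vee$.

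\begin{lem}\label{l pencil}
There exist a basis $e_1,e_2,f_1,f_2,f_3$ of $U$ and distinct elements $a,b,c\in k$ such that the pencil $N$ spanned by
\[
\omega_1:=e_1\wedge f_1+e_2\wedge f_2,\qquad\omega_2:=e_1\wedge f_2+e_2\wedge f_3
\]
has the following properties.
\begin{enumerate}
\item As a pencil of plane cubics, $N$ has exactly nine distinct base points. These include $\{a,b\}$ and $\{a,c\}$, but not $\{b,c\}$.
\item The binary quartics $e_1$ and $e_2$ have no common factor of degree two.
\item The kernel of $U\otimes N\to\wedge^3U$ is spanned by $F_0:=e_1\otimes\omega_1+e_2\otimes\omega_2$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\dim\Gr(2,\wedge^2U)=16$. A general pencil of plane cubics has nine distinct base points. Since $\mathrm{PGL}_3$ is $2$-transitive on $\P^2$, the same holds for a general pencil through two given points. Hence the pencils having nine distinct base points, two of which are of the form $\{a,b\}$ and $\{a,c\}$, make up a family of dimension $3+\dim\Gr(2,8)=15$. Those for which $\{b,c\}$ is also a base point make up a family of dimension at most $3+\dim\Gr(2,7)=13$.

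The forms of rank two have codimension three in $\wedge^2U$. Thus, outside a subset of codimension two in $\Gr(2,\wedge^2U)$, every nonzero member of a pencil has rank four. By Kronecker's classification of pairs of alternating forms, which is valid in every characteristic \cite{Sch76}, such a pencil has the displayed normal form. The subspace $\la e_1,e_2\ra$ is the annihilator of the span of the kernels of its members. Hence $N\mapsto\la e_1,e_2\ra\in\Gr(2,U)$ is $\GL(U)$-equivariant, and its fibres have the same dimension. The pencils of binary quartics with a common quadratic factor have codimension two in $\Gr(2,U)$. Therefore, some pencil in the above $15$-dimensional family satisfies (1) and (2).

Let us show (3). Assume $u\wedge\omega_1+u'\wedge\omega_2=0$, and let $\varphi,\varphi'$ be the components of $u,u'$ in $\la f_1,f_2,f_3\ra$. Then
\[
\varphi\wedge f_1+\varphi'\wedge f_2=\varphi\wedge f_2+\varphi'\wedge f_3=0.
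\]
These equations force $\varphi,\varphi'\in\la f_1,f_2\ra\cap\la f_2,f_3\ra$, and then $\varphi=\varphi'=0$. Comparing the coefficients of the $e_1\wedge e_2\wedge f_i$, we see that $(u,u')$ is a multiple of $(e_1,e_2)$, and that $(e_1,e_2)$ is a solution.
\end{proof}

\subsection{Absence of linear syzygies}

\begin{thm}\label{t quadrics}
Let $D$ be a general member of $\cH(14,8,6)$. Then $S_1\simeq H^0(\MO_D(1))$, $\dim I_D(2)=7$, and $I_D(2)$ has no nonzero linear syzygy. Moreover, $\cI_D$ is $3$-regular and $I_D(2)$ generates the homogeneous ideal of $D$.
\end{thm}

\begin{proof}
We use the notation of Lemma \ref{l pencil}. Let $z_1,\ldots,z_9$ be the base points of $N$, where $z_1=\{a,b\}$ and $z_8=\{a,c\}$. Let $P\subset U^\vee$ be the three-dimensional subspace defined by $e_1=e_2=0$. Note that $\omega_1|_P=\omega_2|_P=0$.

Set $e(t):=F_0(t;b,c)\in\la e_1,e_2\ra$. It is nonzero because $\{b,c\}$ is not a base point. As $F_0$ satisfies $(\star)$, we have $e(a)=0$. Set
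\[
h(t):=\frac{t-b}{t-a}\,e(t)\in U.
\]

\setcounter{step}{0}
\begin{step}\label{s1 quadrics}
After permuting $z_2,\ldots,z_7,z_9$, there exists a cubic $\omega_3$ such that $\omega_1,\omega_2,\omega_3$ is a basis of the cubics through $z_1,\ldots,z_7$, and such that $\omega_3(z_8)\neq0$ and $(h\wedge\omega_3)|_P\neq0$.
\end{step}

\begin{proof}[Proof of Step \ref{s1 quadrics}]
By the Cayley--Bacharach theorem, a cubic through eight of the $z_i$ belongs to $N$. Hence, for each $j\neq1,8$, the cubics through the seven points other than $z_8$ and $z_j$ form a space $N\oplus k\eta_j$, where $\eta_j$ vanishes at neither $z_8$ nor $z_j$. The seven cubics $\eta_j$ are linearly independent modulo $N$. Together with $N$, they therefore span the hyperplane of cubics through $z_1$.

By Lemma \ref{l pencil}(2), $P$ does not contain $\la\mathrm{ev}_a,\mathrm{ev}_b\ra$. Thus this hyperplane surjects onto $\wedge^2P^\vee$. The quartics $e$ and $h$ are linearly independent and have a common cubic factor, so $h\notin\la e_1,e_2\ra$, again by Lemma \ref{l pencil}(2). In other words, $h|_P\neq0$. Hence $(h\wedge\eta_j)|_P\neq0$ for some $j$. Renumber so that $j=9$, and set $\omega_3:=\eta_9$.
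\end{proof}

Let $K$ be the space of linear syzygies $\sigma$ of $I_{R_6}(2)$ satisfying $F_\sigma(t;z_i)=0$ for $1\leq i\leq7$. For $\lambda\in k$, set $u_\lambda:=\nu(a)+\lambda\nu(b)$.

\begin{step}\label{s2 quadrics}
For general $\lambda$, the following linear map is injective:
\[
\alpha_\lambda:K\to S_1,\qquad\sum\ell_i\otimes Q_i\mapsto\sum B_{Q_i}(u_\lambda,\nu(c))\,\ell_i.
\]
\end{step}

\begin{proof}[Proof of Step \ref{s2 quadrics}]
The value of $\alpha_\lambda(\sigma)$ at $\nu(t)$ is $t-c$ times
\[
(a-c)^2(t-a)F_\sigma(t;a,c)+\lambda(b-c)^2(t-b)F_\sigma(t;b,c).
\]
Suppose that the assertion fails. Then there is a polynomial $\sigma_0+\lambda\sigma_1+\cdots$, with coefficients in $K$ and $\sigma_0\neq0$, which $\alpha_\lambda$ annihilates identically in $\lambda$.

The constant term gives $F_{\sigma_0}(t;z_8)=0$, and so $F_{\sigma_0}\in U\otimes N$. By Lemma \ref{l pencil}(3), we may assume $F_{\sigma_0}=F_0$. The linear term then shows that $F_{\sigma_1}(t;z_8)$ is a nonzero multiple of $h$. Write $F_{\sigma_1}=\sum_{i=1}^3h_i\otimes\omega_i$. As $\omega_1$ and $\omega_2$ vanish at $z_8$, the quartic $h_3$ is a nonzero multiple of $h$. Restricting the equation $\sum h_i\wedge\omega_i=0$ to $P$, we obtain $(h\wedge\omega_3)|_P=0$. This contradicts Step \ref{s1 quadrics}.
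\end{proof}

\begin{step}\label{s3 quadrics}
The assertion of Theorem \ref{t quadrics} holds.
\end{step}

\begin{proof}[Proof of Step \ref{s3 quadrics}]
The eight functionals $b_Q(z_1),\ldots,b_Q(z_7)$ and $B_Q(u_\lambda,\nu(c))$ on $I_{R_6}(2)$ are linearly independent for $\lambda=0$, since $z_1,\ldots,z_8$ impose independent conditions already on cubics. Hence they are independent for general $\lambda$. This independence and the conclusion of Step \ref{s2 quadrics} are open conditions on $(a,b,c,\lambda,z_2,\ldots,z_7)$. We may therefore replace these data by general ones.

Let $D_0$ be the union of $R_6$, the secant lines corresponding to $z_1=\{a,b\},z_2,\ldots,z_7$, and the line joining $u_\lambda$ to $\nu(c)$. It is a nodal curve of degree $14$ and genus $8$. By Lemma \ref{l ordering}, $H^1(\MO_{D_0}(1))=0$ and $S_1\simeq H^0(\MO_{D_0}(1))$. We have $\dim I_{D_0}(2)=15-8=7$. A linear syzygy of $I_{D_0}(2)$ belongs to $K$ and is annihilated by $\alpha_\lambda$, so it is zero.

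By semicontinuity, a general $D\in\cH(14,8,6)$ has the same properties. As $h^0(\MO_D(2))=21$, we get $H^1(\cI_D(2))=0$, and hence $\cI_D$ is $3$-regular. In particular, $\dim I_D(3)=84-35=49$. The injective map $S_1\otimes I_D(2)\to I_D(3)$ is therefore bijective, and $I_D(2)$ generates the ideal.
\end{proof}
This proves Theorem \ref{t quadrics}.
\end{proof}

\subsection{Quadrics singular at a point of the curve}

\begin{nota}\label{n point}
Let $D\in\cH(14,8,6)$ be general, let $p\in D$ be general, and set $W:=I_D(2)$. We identify an affine chart centred at $p$ with the tangent space $T:=T_p\P^6$. Each $Q\in W$ is then the sum $Q^{(1)}+Q^{(2)}$ of a linear form and a quadratic form on $T$. Let $\tau\in T$ span the tangent line of $D$.

By Theorem \ref{t quadrics}, $Q\mapsto Q^{(1)}$ maps $W$ onto $\tau^\perp$. Its kernel $\Lambda_p$ is a two-dimensional space of quadratic forms, all vanishing at $\tau$. Let $X\subset\P(T)\simeq\P^5$ be their common zero scheme. For a plane $\Pi\subset T$ containing $\tau$, we set
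\[
W_\Pi:=\{Q\in W\mid Q^{(1)}|_\Pi=0\}.
\]
These are precisely the hyperplanes of $W$ containing $\Lambda_p$.
\end{nota}

\begin{lem}\label{l X smooth}
We use Notation \ref{n point}. Then $X$ is a smooth threefold. Every hyperplane section of $X$ is integral, and every nonzero $q\in\Lambda_p$ has at most one singular point in $\P(T)$.
\end{lem}

\begin{proof}
The first assertion is an open condition among pairs $(D,p)$, with $p$ a smooth point of $D$, for which $\dim W=7$ and $\dim\Lambda_p=2$. We check it for the union of $R_6$ and eight general secant lines, with $p=\nu(\infty)$. Projection from $p$ and Subsection \ref{ss RNC} identify $\Lambda_p$ with the subspace of $I_{R_5}(2)$ given by the plane cubics through eight general points. This is a general pencil in the ten-dimensional space $I_{R_5}(2)$.

The base scheme of a pencil fails to be a smooth threefold at one of its points $x$ only if some member is singular at $x$. The members of $I_{R_5}(2)$ singular at $x$ correspond to the quadrics containing the projection of $R_5$ from $x$. A nondegenerate integral curve in $\P^4$ lies on at most six independent quadrics. If $x$ is outside the secant threefold of $R_5$, then the projection is a smooth rational quintic. Such a curve is $3$-regular \cite{GLP83}, and so it lies on exactly four independent quadrics.

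We now count the choices of $x$, of the singular member, and of the pencil. According as $x$ lies outside the secant threefold, on it but outside $R_5$, or on $R_5$, the bad pencils form a family of dimension at most
\[
5+3+7,\qquad3+5+7,\qquad1+5+8.
\]
Each number is smaller than $16=\dim\Gr(2,10)$. Hence $X$ is a smooth threefold.

By the Grothendieck--Lefschetz theorem \cite[Expos\'e XII, Corollaire 3.7]{SGA2}, $\Pic X$ is generated by $\MO_X(1)$. Thus every hyperplane section is integral. Finally, the singular locus of $q$ is a linear subspace disjoint from $X$. Since $X$ is cut out of $\{q=0\}$ by one more quadric, this subspace is at most a point.
\end{proof}

\begin{prop}\label{p choice v}
We use Notation \ref{n point}. Let $v\in T$ represent a general point of $X$, and set $\Pi:=\la\tau,v\ra$. Then the following hold.
\begin{enumerate}
\item Up to a scalar, there is a unique nonzero $q\in\Lambda_p$ with $q|_\Pi=0$.
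\item The linear map $\Pi\to T^\vee$, $w\mapsto B_q(w,-)$, is injective.
\item If $Q\in W$ satisfies $Q^{(1)}=B_q(\tau,-)$, then $Q^{(2)}(v)\neq0$.
\item The set $\Bs(W_\Pi)\setminus D$ is finite, and $\Lambda_{p'}\subset W_\Pi$ for only finitely many $p'\in D$.
\end{enumerate}
\end{prop}

\begin{proof}
Every $q\in\Lambda_p$ vanishes at $\tau$ and $v$, so $q|_\Pi=0$ if and only if $B_q(\tau,v)=0$. Thus (1) holds whenever $v$ is outside the embedded tangent space of $X$ at $\tau$, which is a $\P^3$.

As (2) and (3) are open conditions, we may fix a nonzero $q\in\Lambda_p$ and check them at a general point $v$ of the surface $Y_q:=X\cap\{B_q(\tau,-)=0\}$. This surface is an integral complete intersection (Lemma \ref{l X smooth}) and spans a $\P^4$. A nonzero element of the kernel in (2) is a singular point of $q$. There is at most one such point, and it differs from $\tau$. Hence (2) holds for $v$ outside a line.

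Let us show (3). The quadric $Q$ is unique modulo $\Lambda_p$. Suppose that $Q^{(2)}$ vanishes on $Y_q$. The homogeneous ideal of $Y_q$ is generated by $Q^{(1)}$ and $\Lambda_p$. After changing $Q$ by an element of $\Lambda_p$, we get $Q=Q^{(1)}(1+\ell)$ for a linear form $\ell$. This is impossible, since $D$ is irreducible and nondegenerate.

It remains to prove (4). Let $Y\to\P^6$ be the blowup along $D$, with exceptional divisor $E$ and hyperplane class $H$. By Theorem \ref{t quadrics}, $W$ defines a morphism $\varphi:Y\to\P^6$ with $M:=\varphi^*\MO(1)=2H-E$. We view its target as the space of hyperplanes of $W$. A point of the fibre $E_p$ over $p$ is a plane $\Pi\ni\tau$, and its image is $W_\Pi$. In particular, $\varphi$ embeds $E_p\simeq\P^4$ linearly. It suffices to show that $\varphi^{-1}(W_\Pi)$ is finite. The normal bundle of $D$ has degree $112$, and so
\[
M^6=64-12\cdot14+112=8,\qquad H\cdot M^5=32-14=18,\qquad E\cdot M^5=28.
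\]

We claim that $\varphi$ is generically \'etale. Each nonzero $q\in\Lambda_p$ is smooth at $\tau$ and contains no hyperplane, so the planes through $\tau$ on which it vanishes form a two-dimensional family. Hence $\Lambda_p$ restricts injectively to a general plane $\Pi'\in E_p$. Take coordinates $x,y$ on $\Pi'$ with $y(\tau)=0$. Choose $G_1,\ldots,G_4\in W$ whose linear parts define $\Pi'$, and $G_0\in W$ with $G_0^{(1)}|_{\Pi'}=y$. If $q,q'$ is a basis of $\Lambda_p$, then $\varphi$ is given near $\Pi'$ by
\[
(G_1/G_0,\ldots,G_4/G_0,\,q/G_0,\,q'/G_0).
\]
The first four functions cut out the strict transform of the smooth surface $\{G_1=\cdots=G_4=0\}$. On it, the last two have the independent linear parts $(q|_{\Pi'})/y$ and $(q'|_{\Pi'})/y$. This proves the claim.

The ramification divisor of $\varphi$ is therefore an effective divisor of class $K_Y+7M=7H-3E$. Suppose that $\varphi$ contracts a prime divisor, of class $\alpha H-\beta E$. It is not $E$, and it is a component of the ramification divisor, so $0<\alpha\leq7$. On the other hand, $18\alpha=28\beta$ implies $14\mid\alpha$. Hence no divisor is contracted, and the closed set $B\subset\P^6$ of points with infinite fibre has dimension at most three.

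The map $v\mapsto\Pi$ is generically injective, because $\P(\Pi)\cap X=\{\tau,v\}$. Its image is a threefold spanning $E_p$. If $\varphi$ sent this threefold into $B$ for general $p$, then $\varphi(E_p)$ would be the span of one of the finitely many components of $B$. We would get $\dim\varphi(E)=4$, which contradicts $E\cdot M^5>0$. Thus (4) holds.
\end{proof}

\section{Genus $9$, $11$ and $12$}

\begin{nota}\label{n lines}
Let $(r,a)$ be as in Notation \ref{n link}. Take general linear forms $\ell_{ij}$ on $\P^r$ for $1\leq i\leq r-1$ and $0\leq j\leq a-1$, and let $V$ be spanned by the $r-1$ products $\prod_j\ell_{ij}$. Its zero scheme $Z$ is a nodal union of lines, indexed by the words of length $r-1$ in the letters $0,\ldots,a-1$. Two lines meet if and only if their words differ in exactly one position. A partition of the set of words into two subsets gives two residual schemes $D$ and $C$.

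Call an ordering of a set of words {\em good} if the $r-1$ words following the first are obtained from it by changing one position each, these positions being distinct, and if every later word has at least two earlier neighbours. The first $r$ lines then span $\P^r$. By Lemma \ref{l ordering}, $S_1$ maps isomorphically onto $H^0(\MO(1))$ of the corresponding curve. If no word has more than two earlier neighbours, then also $H^1(\MO(1))=0$.
\end{nota}

\begin{thm}\label{t 9 11 12}
The stack $\cM_{g,n}$ is separably unirational if $g=9$ and $n\leq9$, or if $g\in\{11,12\}$ and $n\leq1$.
\end{thm}

\begin{proof}
In each case, we verify the assumptions of Proposition \ref{p link}(3), using Notation \ref{n lines}.

\setcounter{step}{0}
\begin{step}\label{s 9}
The assertion holds for $g=9$.
\end{step}

\begin{proof}[Proof of Step \ref{s 9}]
Let $(r,a)=(3,4)$ and let $D$ be the hexagon $00,01,11,12,22,20$. It belongs to $\cH(6,1,3)$ by Lemma \ref{l ordering}. The complement $C$ has the good ordering
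\[
33,\ 30,\ 03,\ 31,\ 32,\ 13,\ 23,\ 02,\ 10,\ 21.
\]
Hence $(D,V)$ is admissible and $h^1(\cI_D(3))=h^1(\cI_C(1))=0$. By Proposition \ref{p link}(1), we may replace $(D,V)$ by a general pair. Then $D$ is smooth, $\dim I_D(3)=2$ and $\dim I_D(4)=11$.

By (\ref{e link}), $\mu_C$ is the multiplication map $S_1\otimes I_D(3)\to I_D(4)/V$. If the two cubics had a linear syzygy, then they would have a common quadratic factor vanishing on $D$, and we would get $\dim I_D(3)\geq4$. Hence $S_1\otimes I_D(3)$ embeds in $I_D(4)$ with codimension three. A general pencil $V$ meets it trivially, so $\mu_C$ is injective. Finally, $\cH(6,1,3)$ is separably unirational by Corollary \ref{c Hilb}.
\end{proof}

By Step \ref{s 9} and Lemma \ref{l Hilb}, applied with $13=16+3-6$ and $15=16+4-5$, the schemes $\cH(13,9,4)$ and $\cH(15,9,6)$ are separably unirational.

\begin{step}\label{s 11}
The assertion holds for $g=11$.
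\end{step}

\begin{proof}[Proof of Step \ref{s 11}]
Let $(r,a)=(4,3)$, and write $[ijl]$ for the set of all permutations of the word $ijl$. Take
\[
D:\ 000,\ [001],\ [011],\ [012],\qquad C:\ 222,\ [122],\ [022],\ [112],\ [002],\ 111.
\]
Both orderings are good. After the first four words, every word has exactly two earlier neighbours, except that $111$ has three. Hence $D\in\cH(13,9,4)$, the pair $(D,V)$ is admissible, and $C$ has degree $14$ and genus $11$. We have $\dim I_D(3)=4$ and $h^0(\omega_C(-1))=1$.

The eight words in the letters $1,2$ form a subcurve $C'\subset C$ which is a complete intersection of three quadrics. The inclusion $\MO_{C'}\simeq\omega_{C'}(-1)\subset\omega_C(-1)$ gives the nonzero section of $\omega_C(-1)$. As $C'$ spans $\P^4$, the map $\mu_C$ is injective.
\end{proof}

\begin{step}\label{s 12}
The assertion holds for $g=12$.
\end{step}

\begin{proof}[Proof of Step \ref{s 12}]
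Let $(r,a)=(6,2)$. Let $D$ consist of the words with at most two letters $1$, except for $11000$. Order $D$ by the number of letters $1$, and its complement $C$ by the number of letters $0$. Both orderings are good, and $D\in\cH(15,9,6)$. Hence $(D,V)$ is admissible, and so is a general pair.

By (\ref{e link}), $\mu_C$ is the map $S_1\otimes(I_D(2)/V)\to I_D(3)/S_1V$. It is injective if $I_D(2)$ has no nonzero linear syzygy. It is thus enough to find one member of $\cH(15,9,6)$ which lies on exactly six independent quadrics, these having no linear syzygy.

Let $D'$ be as in Theorem \ref{t quadrics} and let $\ell$ be a line joining two of its points. Since $D'$ is cut out by quadrics, $\ell\cap D'$ consists of exactly these two reduced points. Then $D'\cup\ell\in\cH(15,9,6)$, and $I_{D'\cup\ell}(2)$ is a hyperplane of $I_{D'}(2)$. By Theorem \ref{t quadrics}, this curve has the required property.
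\end{proof}
This proves Theorem \ref{t 9 11 12}.
\end{proof}

\section{Genus $13$ and $14$}

\subsection{A link with a node}

\begin{nota}\label{n node}
Let $D,p,v,\Pi,q$ be as in Proposition \ref{p choice v}, and let $V$ be a general five-dimensional subspace satisfying $q\in V\subset W_\Pi$. Let $x,y$ be the coordinates on $\Pi$ dual to the basis $\tau,v$. Choose $q'\in\Lambda_p$ with $q'|_\Pi=xy$, and $G_0\in W$ with $G_0^{(1)}|_\Pi=y$. As $q'\notin V$, the elements $G_0,q'$ form a basis of $W/V$.

For a basis $u_1,\ldots,u_4$ of $\Pi^\perp\subset T^\vee$, we can write
\[
V=\la q,G_1,\ldots,G_4\ra,\qquad G_j=u_j-g_j,\qquad q=\sum_{j=1}^4u_jl_j,
\]
where the $g_j$ are quadratic forms and the $l_j$ are linear forms. For $w,w'\in\Pi$, we set
\[
\Theta(w,w'):=\sum_{j=1}^4g_j(w)\,l_j(w').
\]
For $w\in\Pi$, we have $B_q(w,-)=\sum l_j(w)u_j$. Thus Proposition \ref{p choice v}(2) says that the $l_j|_\Pi$ span $\Pi^\vee$. Proposition \ref{p choice v}(3), applied to $Q=\sum l_j(\tau)G_j$, gives
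\begin{equation}\label{e Theta}
\Theta(v,\tau)\neq0.
\end{equation}
\end{nota}

\begin{prop}\label{p node}
We use Notation \ref{n node}. Then the following hold.
\begin{enumerate}
\item $(D,V)$ is admissible, and the Petri map of the residual curve $C$ is injective.
\item $C$ has a node at $p$ with tangent plane $\Pi$, and neither branch is tangent to $\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{p choice v}(4), the zero scheme $Z$ of $V$ is one-dimensional.

Let us show (2). Near $p$, the equations $G_1=\cdots=G_4=0$ define a smooth surface $\Sigma$ with tangent plane $\Pi$, on which $G_0$ is a local equation of $D$. On $\Sigma$, we have $u_j=g_j|_\Pi$ modulo terms of order three. Hence $q|_\Sigma$ has no terms of order less than three, and its cubic term is $\Theta(w,w)$. The residual scheme is defined on $\Sigma$ by $q/G_0$, whose leading term is the binary quadratic form $\Theta(w,w)/y$.

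Replacing each $G_j$ by $G_j-\lambda_jq'$, which is how $V$ varies, adds $x\sum\lambda_jl_j|_\Pi$ to this form. Its coefficients of $x^2$ and $xy$ can therefore be chosen freely. For general $V$, it has two distinct zeros, both different from $\tau$. Thus (2) holds.

Let us show (1). For $p'\in D$, the differentials of the elements of $V$ at $p'$ span a space of dimension $5-\dim(V\cap\Lambda_{p'})$. By Proposition \ref{p choice v}(4) and the generality of $V$, no $\Lambda_{p'}$ is contained in $V$. Hence, near every point of $D$, both $Z$ and $C$ are divisors on a smooth surface. As $C=Z$ outside $D$, the scheme $C$ is a local complete intersection.

The quadric $q$ is singular along at most a line of $\P^6$ (Lemma \ref{l X smooth}). For a fixed general $p'\in D$, the space $W_\Pi\cap\Lambda_{p'}$ is thus one-dimensional and does not contain $q$. Hence $V\cap\Lambda_{p'}=0$, and $Z$ coincides with $D$ near $p'$.

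Next, consider the morphism
\[
\{q=0\}\setminus\Bs(W_\Pi)\to\P^4
\]
given by $W_\Pi/kq$. Its source is irreducible of dimension five, and $Z\setminus\Bs(W_\Pi)$ is a general fibre. The points at which the fibre is a smooth curve form an open subset, which is nonempty by (2). Its complement has dimension at most four, and so meets a general fibre in a finite set. Therefore, $Z$ is generically reduced. Being a complete intersection, it is reduced.

By Theorem \ref{t quadrics} and (\ref{e link}), we have
\[
h^1(\cI_C)=h^1(\cI_D(3))=0,\qquad h^1(\cI_C(1))=h^1(\cI_D(2))=0,
\]
and $h^0(\cI_C(1))=h^0(\omega_D(-2))=0$. Hence $C$ is connected and $(D,V)$ is admissible. Finally, $\mu_C$ is the map $S_1\otimes(W/V)\to I_D(3)/S_1V$, which is injective because $W$ has no nonzero linear syzygy.
\end{proof}

\begin{thm}\label{t 14}
The stack $\cM_{14,n}$ is separably unirational for $n\leq2$.
\end{thm}

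\begin{proof}
Combine Corollary \ref{c Hilb}, Proposition \ref{p node}(1) and Proposition \ref{p link}(3).
\end{proof}

\subsection{Variation of the normalisation}

\begin{thm}\label{t 13}
The stack $\cM_{13}$ is separably unirational.
\end{thm}

\begin{proof}
Set $\cH:=\cH(14,8,6)$. Let $\cY$ be the variety of quadruples $(D,p,[v],V)$ as in Notation \ref{n node}, shrunk so that the conclusions of Proposition \ref{p choice v} and Proposition \ref{p node} hold at every point. It is a smooth variety over $k$ of dimension $\dim\cH+1+3+4$.

\setcounter{step}{0}
\begin{step}\label{s1 13}
$\cY$ is separably unirational.
\end{step}

\begin{proof}[Proof of Step \ref{s1 13}]
The variety of pairs $(D,p)$ is separably unirational by Corollary \ref{c Hilb}. Over its function field, $X\subset\P^5$ is a smooth complete intersection of two quadrics with the rational point $[\tau]$. By \cite[Theorem B]{BW23}, a smooth complete intersection of two quadrics in $\P^N$ with $N\geq4$, over any field, is separably unirational over that field if it has a rational point. Finally, $V$ varies in a projective bundle. The assertion follows from Remark \ref{r permanence}.
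\end{proof}

Fix a point of $\cY$, and let $\widetilde C\to C$ be the normalisation at $p$. By (\ref{e link}) and Theorem \ref{t quadrics}, the line bundle $A:=\omega_C(-1)\simeq(\cI_D/\cI_Z)(2)$ is generated by $H^0(A)=W/V$. Hence $\omega_C$ is globally generated. A separating node is a base point of the dualising sheaf, so $\widetilde C$ is connected. We obtain a morphism $\cY\to\fM_{13}$, and it is enough to prove that it is smooth at our point.

Let $\cG\to\fM_{14}$ be as in Proposition \ref{p link}. It is smooth at $(D,V)$, and $\dim\cG=\dim\cH+10$. Using the morphism which glues two marked points, set
\[
\cN:=\cG\times_{\fM_{14}}\fM_{13,2}.
\]
Thus $\cN$ parametrises admissible pairs together with a nonseparating node of the residual curve and an ordering of its branches. Near the point given by $(D,V,p)$, it is smooth over $\fM_{13}$ and has dimension $\dim\cH+9$.

At a nearby point of $\cN$, the differentials of the five quadrics at the node vanish on the tangent plane of the node, so their span still has dimension four. Hence one of the quadrics, unique up to a scalar, is singular at the node. Evaluating its polar form on the two tangent lines of the node defines a section $\beta$ of a line bundle on a neighbourhood of our point in $\cN$.

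\begin{step}\label{s2 13}
It suffices to find a tangent vector to the fibre of $\cN\to\fM_{13}$ along which $\beta$ has nonzero derivative.
\end{step}

\begin{proof}[Proof of Step \ref{s2 13}]
Let $\cY'\to\cY$ be the \'etale double cover which orders the branches. Since $q|_\Pi=0$, the morphism $\cY'\to\cN$ factors through the zero scheme $\{\beta=0\}$. Given a tangent vector as in the statement, this zero scheme is smooth over $\fM_{13}$ at our point, and it has dimension $\dim\cH+8=\dim\cY'$.

The morphism $\cY'\to\cN$ is a monomorphism. Indeed, $\Pi$ is the common kernel of the differentials of $V$ at $p$, and $[v]$ is the point of $\P(\Pi)\cap X$ residual to $[\tau]$. A monomorphism between smooth spaces of the same dimension is \'etale. Hence $\cY'$, and therefore $\cY$, is smooth over $\fM_{13}$ at our point.
\end{proof}

Let $p_1,p_2\in\widetilde C$ be the points over $p$. For a local parameter $s_i$ at $p_i$, write the corresponding branch of $C$ as
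\[
s_iv_i+s_i^2w_i+\cdots\in T,\qquad v_i=x_i\tau+y_iv.
\]
By Proposition \ref{p node}(2) and its proof, we have $y_i\neq0$, $\Theta(v_i,v_i)=0$, and $\delta:=x_2y_1-x_1y_2\neq0$. As $G_j$ vanishes on both branches, $u_j(w_i)=g_j(v_i)$.

\begin{step}\label{s3 13}
There is a tangent vector to the fibre of $\cN\to\fM_{13}$ along which the derivative of $\beta$ is $x_2\Theta(v_1,v_2)+x_1\Theta(v_2,v_1)$.
\end{step}

\begin{proof}[Proof of Step \ref{s3 13}]
The pencil $|A|$ induces the morphism $f:=q'/G_0:\widetilde C\to\P^1$. On the surface $\Sigma$, the function $q'/G_0$ vanishes at $p$ and has linear part $x$. Thus $f=x_is_i+\cdots$ near $p_i$. Since $(x_1,x_2)\neq(0,0)$, the germ
\[
\Gamma:=\{(a_1,a_2)\in\widetilde C\times\widetilde C\mid f(a_1)=f(a_2)\}
\]
at $(p_1,p_2)$ is a smooth curve, with tangent vector $x_2\,\partial/\partial s_1+x_1\,\partial/\partial s_2$.

For $a=(a_1,a_2)\in\Gamma$, let $C_a$ be the curve obtained from $\widetilde C$ by gluing $a_1$ to $a_2$. The morphism $f$ descends to $C_a$. Let $A_a$ be the pullback of $\MO_{\P^1}(1)$ to $C_a$, and set $L_a:=\omega_{C_a}\otimes A_a^{-1}$. At the origin of $\Gamma$, we recover $(C,\MO_C(1))$. We have $h^0(A_a)\geq2$, with equality by semicontinuity. Hence the spaces $H^0(L_a)$ form a vector bundle of rank seven on $\Gamma$.

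The sections of $L_a$ vanishing at the new node form the space $H^0(\omega_{\widetilde C}\otimes f^*\MO(-1))$. It does not depend on $a$, and it is the space $T^\vee$ of linear forms vanishing at $p$. Extending the seventh homogeneous coordinate over $\Gamma$, we obtain a deformation $C_a\subset\P^6$ of $C$ such that the node stays at $p$ and the projection from $p$ induces a map $\rho:\widetilde C\dashrightarrow\P(T)$ independent of $a$.

We have $I_C(2)=V$, because $H^{>0}(\cI_C(2))=0$ and $\chi(\cI_C(2))=5$. By the proof of Proposition \ref{p link}, $\cG$ is therefore isomorphic near $(D,V)$ to the Hilbert scheme near $C$. Hence the curves $C_a$ define a morphism from $\Gamma$ to the fibre of $\cN\to\fM_{13}$ over $\widetilde C$.

The cone $q$ contains every $C_a$ and is singular at its node. The tangent lines of $C_a$ at the node are $\rho(a_1)$ and $\rho(a_2)$, and $\rho$ is given near $p_i$ by $v_i+s_iw_i+\cdots$. Therefore, in a suitable trivialisation,
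\begin{align*}
\beta|_\Gamma&=B_q(v_1+s_1w_1+\cdots,\ v_2+s_2w_2+\cdots)\\
&=s_1B_q(w_1,v_2)+s_2B_q(v_1,w_2)+\cdots.
\end{align*}
Here $B_q(w_1,v_2)=\sum_ju_j(w_1)l_j(v_2)=\Theta(v_1,v_2)$, and likewise $B_q(v_1,w_2)=\Theta(v_2,v_1)$. The assertion follows.
\end{proof}

\begin{step}\label{s4 13}
We have $x_2\Theta(v_1,v_2)+x_1\Theta(v_2,v_1)=\delta^2\,\Theta(v,\tau)$.
\end{step}

\begin{proof}[Proof of Step \ref{s4 13}]
As $\Theta(w,w)$ is divisible by $y$, we have $\Theta(\tau,\tau)=0$. Hence $\Theta(w,\tau)=y(w)m(w)$ for a linear form $m$ on $\Pi$, and $m(v)=\Theta(v,\tau)$. From $\Theta(v_i,v_i)=0$ and $y_i\neq0$, we get $\Theta(v_i,v)=-x_im(v_i)$. It follows that
\[
\Theta(v_1,v_2)=\delta\,m(v_1),\qquad\Theta(v_2,v_1)=-\delta\,m(v_2).
\]
The left-hand side of the required equality is thus $\delta\,m(x_2v_1-x_1v_2)=\delta^2m(v)$.
\end{proof}

By (\ref{e Theta}) and Step \ref{s4 13}, the derivative in Step \ref{s3 13} is nonzero. Theorem \ref{t 13} now follows from Step \ref{s1 13} and Step \ref{s2 13}.
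\end{proof}

\end{document}
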